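# Global existence for 3D nonlinear Klein–Gordon equations with non-decaying data at the optimal regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Zhou proved global existence for quasilinear Klein–Gordon equations in three space dimensions for small compactly supported data in $H^{s+1}\times H^s$, $s>\frac52$. We remove the support assumption and prove scattering. The only additional hypothesis is two angular derivatives, which compactly supported data have automatically. The range $s>\frac52$ is exact: small data can blow up at $s=\frac52$. The angular hypothesis cannot be deleted: for one smooth nonlinearity and some $s>\frac52$, data that are merely small in $H^{s+1}\times H^s$ can blow up.

## 1. Introduction

### 1.1. Background and motivation

Write $x=(x_1,x')\in\mathbb R^3$, $\partial=(\partial_t,\nabla)$, $\Omega=x\wedge\nabla$, $\Box=\partial_t^2-\Delta$, $\Lambda=(1-\Delta)^{1/2}$ and $u[t]=(u,\partial_tu)(t)$. We study the Cauchy problem for
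$$\Box u+u=F(u,\partial u,\partial^2u),\qquad (t,x)\in[0,\infty)\times\mathbb R^3. \tag{1.1}$$
Here $F$ is real, smooth, affine in $\partial^2u$, and vanishes to second order at the origin. For small data in $H^{s+1}\times H^s$, classical local theory requires $s>\frac52$ [6]. Local well-posedness persists for $s>2$ [18].

Klainerman [10] and Shatah [16] obtained global solutions for small, smooth, localized data. Hou and Yin [5] removed the localization when $s\ge13$. For semilinear equations without decay, see Schottdorf [15] and, for radial data, Guo and Shen [3]. Xu and Zhou [20] reached every $s>\frac52$, for compactly supported data. Their theorem leaves two questions. Can $s$ be lowered? Can the support assumption be dropped?

### 1.2. Main results

Define the norm
$$\|u[0]\|_{\mathcal H^s}^2=\sum_{|a|\le2}\|\Omega^au[0]\|^2_{H^{s+1-|a|}\times H^{s-|a|}} .$$

**Theorem 1.1.** *Let $\frac52<s<3$. If $\varepsilon=\|u[0]\|_{\mathcal H^s}$ is sufficiently small, then (1.1) has a unique global solution with $u[\cdot]\in C([0,\infty);H^{s+1}\times H^s)$. Its norm in this space is $O(\varepsilon)$, and it scatters to a free solution in $H^{s+1}\times H^s$.*

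Call data *singular* if they launch no $C^2$ solution on $[0,\infty)\times\mathbb R^3$.

**Theorem 1.2.** *Let $F=\partial_1\big((\partial_1u)^2\big)$.*

*(a) There are smooth singular data, supported in the unit ball, that tend to zero in $H^{s+1}\times H^s$ for every $s<\frac52$.*

*(b) There are singular $C_c^\infty$ data that tend to zero in $\mathcal H^{5/2}$.*

**Theorem 1.3.** *Let $F=\partial_1\big((\partial_1u)^2\big)+\partial_1^2(\sin u-u)$. For some $s_*>\frac52$, there are singular $C_c^\infty$ data that tend to zero in $H^{s_*+1}\times H^{s_*}$.*

**Remark 1.4.** The $\mathcal H^s$ norm is equivalent to the $H^{s+1}\times H^s$ norm for radial data and for data supported in a fixed ball. With the parameter $\delta$ of [20], the energy $M_{high}$ used there controls the square of the $\mathcal H^{5/2+21\delta}$ norm. So Theorem 1.1 contains the theorem of [20], and needs neither compact support nor Lorentz boosts. Since the norms increase with $s$, small data in $\mathcal H^s$ give global solutions for every $F$ **if and only if $s>\frac52$**.

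**Remark 1.5.** The supports in Theorems 1.2(b) and 1.3 are not uniformly bounded. We do not settle $s=\frac52$ for data in a fixed ball. Nor do we determine the threshold for unrestricted Sobolev data, which by Theorem 1.3 and [5] lies in $(\frac52,13]$. The proof of Theorem 1.3 uses the cubic part of $F$.

Theorem 1.1 rests on two ingredients.

- The first is a local energy estimate (Lemma 2.1), in the tradition of [8,12]. Combined with angular Sobolev inequalities, it fails to close only by the sum over dyadic annuli.
- The second is a one-dimensional Strichartz estimate (Lemma 2.2), which gains a power of the radius. A normal form [16] is then needed only at bounded frequencies.

Local energy was used at low regularity in [4,19]. Zhang and Zhou [21] replaced time decay by angular regularity for wave equations with the null condition. Improved Strichartz estimates were combined with partial normal forms in [2,3].

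The counterexamples use a test function argument in the spirit of [7,13,17], applied to thin pulses like those of Lindblad [11]. For Theorem 1.2(b), many weak waves successively compress one pulse. For Theorem 1.3, a low-frequency wave arriving from far away forms a waveguide. The guide traps a second wave that travels at the speed of light and compresses the pulse exponentially.

Section 2 collects the linear estimates. Sections 3, 4 and 5 prove the three theorems. Appendix A contains two Littlewood–Paley lemmas.

## 2. Preliminaries

In Sections 2 and 3 and Appendix A, the numbers $\lambda,\mu,\nu,R\ge1$ are dyadic. We write $w_\lambda=P_\lambda w$ for radial Littlewood–Paley pieces, with Fourier support in $|\xi|\le2$ if $\lambda=1$ and in $\lambda/2\le|\xi|\le2\lambda$ otherwise.

Let $A_1$ be the unit ball and $A_R=\{R/2<|x|\le R\}$ for $R\ge2$. Polar norms $L^p_rH^m_\omega$ use the measure $dr$. Time norms are written first and taken over $[0,T]$, and constants do not depend on $T$. Set
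$$\|w\|_{LE}=\sup_RR^{-1/2}\|w\|_{L^2L^2(A_R)},\qquad X=L^\infty L^2\cap LE,\qquad \|w\|_G=\big\||x|w\big\|_{L^4L^\infty_rH^{5/4}_\omega},$$
$$\|f\|_Y=\sum_RR^{1/2}\|f\|_{L^2L^2(A_R)},\qquad \|a\|_Z=\sum_RR^{3/4}\|a\|_{L^4L^\infty(A_R)}.$$
For $\lambda\ge2$, put $X_\lambda=X$ and $N_\lambda=L^1L^2+Y$. For $\lambda=1$, put
$$\|w\|_{X_1}=\|w\|_{L^\infty L^2\cap L^2L^6}+\|\nabla w\|_{LE},\qquad N_1=L^1L^2+L^{4/3}L^{3/2}.$$
Hölder's inequality gives, for $q\ge2$,
$$\|w\|_{L^qL^2(A_R)}\lesssim R^{1/q}\|w\|_X,\qquad\|aw\|_Y\lesssim\|a\|_Z\|w\|_X,\qquad\iint|fw|\lesssim\|f\|_{L^1L^2+Y}\|w\|_X. \tag{2.1}$$
Translation by $y$ has norm $O(\langle y\rangle^C)$ on $X$, $Y$ and $Z$. Hence Bernstein's inequalities hold in these spaces.

**Lemma 2.1.** *Let $\Box v+v-h^{j\alpha}\partial_j\partial_\alpha v=f$, where $1\le j\le3$ and $0\le\alpha\le3$. Suppose that $v$ is smooth, rapidly decreasing in $x$, and has Fourier support in $|\xi|\ge1$. If $\|h\|_{L^\infty}+\|\partial^{\le1}h\|_Z$ is small, then*
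$$\|\partial^{\le1}v\|_X\lesssim\|\partial^{\le1}v(0)\|_{L^2}+\|f\|_{L^1L^2+Y}.$$

*Proof.* Let $\varphi=(R^2+|x|^2)^{1/2}$ and $Mv=\nabla\varphi\cdot\nabla v+\frac12(\Delta\varphi)v$. Then
$$\int(\Box v+v)Mv=\frac d{dt}\int v_t\,Mv+\int\nabla^2\varphi(\nabla v,\nabla v)-\frac14\int(\Delta^2\varphi)v^2. \tag{2.2}$$
Here $\nabla^2\varphi\ge R^2\varphi^{-3}I$ and $\Delta^2\varphi=-15R^4\varphi^{-7}\le0$. So (2.2) controls $\|\nabla v\|_{LE}$, and therefore $\|v\|_{LE}$ by the frequency assumption. The multiplier $R^{-1}\chi(x/R)v$, with a cutoff $\chi$, then controls $\|v_t\|_{LE}$. The multiplier $v_t$ controls the energy.

To integrate the terms containing $h$ by parts, use
$$2\,\partial_j\partial_\alpha v\,\partial_\beta v=\partial_j(\partial_\alpha v\,\partial_\beta v)+\partial_\alpha(\partial_jv\,\partial_\beta v)-\partial_\beta(\partial_jv\,\partial_\alpha v).$$
By (2.1), these terms are $O\big((\|h\|_{L^\infty}+\|\partial^{\le1}h\|_Z)\|\partial^{\le1}v\|_X^2\big)$ and can be absorbed. The terms containing $f$ are also bounded by (2.1). ∎

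**Lemma 2.2.** *If $\hat f$ is supported in $|\xi|\le2\lambda$, then $\|e^{it\Lambda}f\|_G\lesssim\lambda\|(1-\Delta_\omega)f\|_{L^2}$.*

*Proof.* Expand $\hat f(\rho\omega)=\sum a_{\ell m}(\rho)Y_{\ell m}(\omega)$ in spherical harmonics, and put
$$g_{\ell m}(t,y)=\int_0^\infty e^{it\langle\rho\rangle+iy\rho}a_{\ell m}(\rho)\rho\,d\rho .$$
The one-dimensional dispersive bound $\lambda^{3/2}|t|^{-1/2}$ and the $TT^*$ argument give $\|g_{\ell m}\|_{L^4L^\infty}\lesssim\lambda^{3/4}\|\rho a_{\ell m}\|_{L^2(d\rho)}$.

Let $L_\ell$ be the Legendre polynomial. By the Funk–Hecke formula, the coefficient of $Y_{\ell m}$ in $e^{it\Lambda}f$ is
$$\frac cr\int_{-1}^1L_\ell(\sigma)\,\frac d{d\sigma}g_{\ell m}(t,r\sigma)\,d\sigma .$$
The bounds $\int(1-\sigma^2)|L_\ell'|^2\le\ell+1$ and $|L_\ell'|\le\ell^2$ imply $\int|L_\ell'|\lesssim\langle\ell\rangle^{3/4}$. After an integration by parts, the coefficient is therefore $O(r^{-1}\langle\ell\rangle^{3/4}\|g_{\ell m}(t)\|_{L^\infty})$. Square-sum with the weight $\langle\ell\rangle^{5/4}$ and use Minkowski's inequality. ∎

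**Lemma 2.3.** *If $(\partial_t-i\Lambda)V=f$, then*
$$\|\Omega^{\le2}V_\lambda\|_{X_\lambda}+\lambda^{-1}\|V_\lambda\|_G\lesssim\|\Omega^{\le2}V_\lambda(0)\|_{L^2}+\|\Omega^{\le2}f_\lambda\|_{N_\lambda}.$$

*Proof.* For $\lambda\ge2$, the $X$ bound is Lemma 2.1 with $h=0$.

For $\lambda=1$, the propagator decays like $|t|^{-3/2}$. So the homogeneous and retarded Strichartz estimates hold for the pairs $(\infty,2)$, $(4,3)$, $(2,6)$ [9]. For free waves, (2.2) bounds the gradient in $LE$ at all frequencies.

The remaining retarded bounds follow from the homogeneous bounds and their duals by the Christ–Kiselev lemma [1]. In each of them the source has a smaller time exponent than the target. ∎

## 3. Proof of Theorem 1.1

Put $U=(u,\partial u)$. After solving for $\partial_t^2u$, we may assume that
$$F=h^{j\alpha}(U)\partial_j\partial_\alpha u+f(U),\qquad h(0)=0,\qquad f(U)=O(|U|^2).$$
Write $s=\frac52+4\delta$. For $k=0,1,2$, set
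$$\vartheta_k=\tfrac12+(4-k)\delta\in(0,1),\qquad s_k=2-k+\vartheta_k\le s-k .$$
First let the data be $C_c^\infty$, and let $u$ be a smooth solution on $[0,T]$. We impose the bootstrap assumption that
$$\mathcal N=\sum_{k=0}^2\Big(\sum_\lambda\lambda^{2s_k}\|\Omega^{\le k}U_\lambda\|_{X_\lambda}^2\Big)^{1/2}+\sup_\lambda\lambda^{-4}\|\nabla^{\le2}U_\lambda\|_G$$
is small, and we prove that
$$\mathcal N\lesssim\varepsilon+\mathcal N^2. \tag{3.1}$$
Below, $\Gamma=(\nabla,\Omega)$, and $\theta>0$ is sufficiently small compared with $\delta$.

### 3.1. $L^\infty$ estimates

For $R\ge2$, the one-dimensional Sobolev inequality gives
$$\|w\|^2_{L^\infty_rL^2_\omega(A_R)}\lesssim R^{-2}\|w\|_{L^2(A_R)}\big(\|\nabla w\|_{L^2(A_R)}+R^{-1}\|w\|_{L^2(A_R)}\big).$$
Let $q=4$ if $\mu=1$, and $q\in\{2,4\}$ if $\mu\ge2$. Then
$$\|w_\mu\|_{L^qL^\infty_rL^2_\omega(A_R)}\lesssim R^{-1+1/q}\mu^{1/2}\|w_\mu\|_{X_\mu}. \tag{3.2}$$
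For $\mu=1$, we placed the first factor in $L^\infty_t$ and used $\|w\|_{L^2(A_R)}\lesssim R\|w\|_{L^6}$.

On spheres contained in $A_R$,
$$\|w\|_{L^\infty_\omega}\lesssim\|\Omega^{\le1}w\|_{L^2_\omega}^{1-\theta}\,\big\|(1,R\nabla)\Omega^{\le1}w\big\|_{L^2_\omega}^{\theta}. \tag{3.3}$$
Combine (3.2) and (3.3), and use Bernstein's inequality on $A_1$. This yields
$$\|\nabla^a\Omega^iU_\mu\|_{L^qL^\infty(A_R)}\lesssim R^{-1+1/q+\theta}\mu^{a+i-1-\delta}\mathcal N\qquad(i\le1). \tag{3.4}$$

The $G$ norm also gives $\|\nabla^{\le2}U_\mu\|_{L^4L^\infty(A_R)}\lesssim R^{-1}\mu^4\mathcal N$ for $R\ge2$. Take the geometric mean with (3.4), giving this bound the weight $\delta/12$. We obtain the first of the estimates
$$\|\nabla^aU_\mu\|_Z\lesssim\mu^{a-1-\delta/2}\mathcal N\quad(a\le2),\qquad\|\Gamma^{\le1}U\|_{L^2L^\infty}\lesssim\mathcal N. \tag{3.5}$$
The second follows by summing (3.4) with $q=2$, and using $L^2L^6$ for $\mu=1$.

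By the equation, $|\partial^{\le1}h(U)|\lesssim|\nabla^{\le1}U|$. Thus $\|h\|_{L^\infty}+\|\partial^{\le1}h\|_Z\lesssim\mathcal N$.

### 3.2. Bilinear estimates

Call $\Pi=\nabla^a\Omega^iU\cdot\nabla^b\Omega^jU$ a *product of order $k$* if
$$a+i\le2,\qquad b+j\le2,\qquad a+b+i+j\le3,\qquad i+j\le k .$$
Let $\Pi_{\mu\nu}$ be the same product formed with $U_\mu$ and $U_\nu$. The definition is symmetric, so it suffices to treat $\mu\le\nu$. We use the spherical estimate
$$\|\Omega^if\,\Omega^jg\|_{L^2_\omega}\lesssim\|f\|_{H^2_\omega}\|g\|_{H^{5/4}_\omega}\qquad(j\le1,\ i+j\le2). \tag{3.6}$$
It follows from $H^{5/4}_\omega\subset L^\infty_\omega$, $H^{1/4}_\omega\subset L^{8/3}_\omega$ and $H^1_\omega\subset L^8_\omega$.

**Lemma 3.1.** *For $\nu\ge2$, we have $\sum_{\mu\le\nu}\|\Pi_{\mu\nu}\|_Y\lesssim c_\nu\nu^{-\vartheta_k}\mathcal N^2$, with $\|c_\nu\|_{\ell^2}\lesssim1$.*

*Proof.* If $i=0$, use (2.1), (3.5) and $\mu^{a-1}\nu^b\le\nu^{2-j}$.

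If $i\ge1$, we first show that
$$\|\Pi_{\mu\nu}\|_{L^2L^2(A_R)}\lesssim R^{-1/2+\theta}\nu^{-\vartheta_k-\delta/2}\mathcal N^2. \tag{3.7}$$

- For $i=1$, use (3.4) and the $L^4L^2$ bound in (2.1). The frequency factor is at most $\nu^{-\vartheta_j}$, and $j<k$.
- For $i=2$, we have $a=j=0$, $b\le1$ and $k=2$. If $R\ge2$, then (3.2) and (3.3) give
$$R\,\|\Omega^2U_\mu\|_{L^4L^\infty_rL^2_\omega}\|\nabla^bU_\nu\|_{L^4L^2_rL^\infty_\omega}\lesssim R^{-1/2+\theta}\nu^{-\vartheta_1+\theta}\mathcal N^2 .$$
On $A_1$, Bernstein's inequality gives the factor $\mu^{3/2-s_2}\nu^{1-s_0}\le\nu^{-\vartheta_2-4\delta}$.

Next let $R\ge2$, $f=\nabla^aU_\mu$ and $g=\nabla^bU_\nu$. Since $i\geq1$, we have $j\le1$, and (3.6) yields
$$\begin{aligned}\|\Pi_{\mu\nu}\|^2_{L^2L^2(A_R)}&\lesssim R^2\|f\|_{L^4L^\infty_rH^2_\omega}\|f\|_{L^\infty L^2_rH^2_\omega}\|g\|_{L^4L^\infty_rH^{5/4}_\omega}\|g\|_{L^2L^2_rH^2_\omega}\\&\lesssim R^2R^{-3/4}R^{-1}R^{-1}R^{-1/2}\nu^C\mathcal N^4=R^{-5/4}\nu^C\mathcal N^4 .\end{aligned}$$
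A geometric mean of this bound and (3.7) gives $R^{-1/2-c}\nu^{-\vartheta_k-\delta/4}\mathcal N^2$ for some $c>0$. Now sum over $R$ and $\mu$. ∎

Put $\|w\|_{Y^\vartheta}^2=\sum\lambda^{2\vartheta}\|w_\lambda\|_Y^2$. Lemma 3.1, Schur's test and the definition of $X_1$ give
$$\|\Pi-\Pi_{11}\|_{Y^{\vartheta_k}}+\|\Pi_{11}\|_{L^1W^{1,\infty}}+\|\Pi\|_{L^2L^2}\lesssim\mathcal N^2. \tag{3.8}$$

**Lemma 3.2.** *If $b\le1$ and $i+j\le2$, then $\sum_{2\le\mu\sim\nu}\|\Omega^iU_\mu\cdot\nabla^b\Omega^jU_\nu\|_{N_1}\lesssim\mathcal N^2$.*

*Proof.* One factor carries at most one rotation. Call it $g$, with that rotation removed, and define $f$ likewise from the other factor.

Apply (3.4) with $q=2$ to the factor containing $g$, and the $LE$ bound to the other. The product is $O(R^\theta\nu^{-1/2}\mathcal N^2)$ in $L^1L^2(A_R)$.

For $R\ge2$, (3.6) also bounds the product in $L^{4/3}L^{3/2}(A_R)$ by
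$$R^{4/3}\|g\|_{L^4L^6_rH^{5/4}_\omega}\|f\|_{L^2L^2_rH^2_\omega}\lesssim R^{4/3}R^{-11/12}R^{-1/2}\nu^C\mathcal N^2=R^{-1/12}\nu^C\mathcal N^2 .$$
Here we interpolated between the $G$ bound and the $L^4L^2$ bound for $g$. The minimum of the two estimates is summable in $R$ and $\nu$. ∎

### 3.3. Higher-order energy estimates

Let $v=\nabla^{2-k}\Omega^ku$. The chain rule gives
$$\Box v+v-h^{j\alpha}\partial_j\partial_\alpha v=\sum(c+a)\Pi. \tag{3.9}$$
In each term $\Pi$ has order $k$, $c$ is a constant, and $a=K(U)\Gamma^{\le1}U$ with $K$ smooth. By (3.5), Moser's estimate and the algebra property of $H^{3/2+\delta}$,
$$\|a\|_{L^\infty H^{3/2+\delta}\cap L^2L^\infty}\lesssim\mathcal N. \tag{3.10}$$

For $\lambda\ge16$, apply $P_\lambda$ to (3.9) and use Lemma 2.1. We estimate the sources in the $\ell^2$ sum with weight $\lambda^{\vartheta_k}$.

- The commutator $[P_\lambda,h^{j\alpha}]\partial_j\partial_\alpha v$ contributes $O(\mathcal N^2)$, by Lemma A.1 and Schur's test.
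- So does $(c+a)(\Pi-\Pi_{11})$, by (3.8) and Lemma A.2.
- Finally, $P_\lambda\Pi_{11}=0$ and $\|a\Pi_{11}\|_{L^1H^1}\lesssim\mathcal N^3$.

This proves (3.1) for the $X_\lambda$ norms with $\lambda\ge16$.

### 3.4. Lower-order estimates

Put $V=(\partial_t+i\Lambda)u$, so that $(\partial_t-i\Lambda)V=F$. Let $Q(U)$ be the quadratic part of $F$. Up to two rotations applied to $Q$ give sums of terms $\nabla^{\le1}\Pi$. Applied to $F-Q$, they give sums of terms $\nabla^{\le1}(a\Pi)$. Here $\Pi$ has order 2 and $a$ satisfies (3.10). The outer derivative is needed only to rewrite terms containing $\nabla\Omega^2U$. Hence
$$\|\Omega^{\le2}(F-Q)\|_{L^1H^{-1}}+\|\Omega^{\le2}F\|_{L^2H^{-1}}+\|F\|_{L^1L^\infty}\lesssim\mathcal N^2. \tag{3.11}$$

The expression $Q(P_{\le8}U)$ is a sum of bilinear multipliers in $V_+=V$ and $V_-=\bar V$ with $C_c^\infty$ symbols. The phases $\pm\langle\xi\rangle\pm\langle\eta\rangle-\langle\xi+\eta\rangle$ never vanish. Dividing the symbols by $i$ times these phases, we obtain $B=\sum T_{\pm\pm}(V_\pm,V_\pm)$, again with $C_c^\infty$ symbols, such that
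$$(\partial_t-i\Lambda)(V-B)=(F-Q)+\big(Q(U)-Q(P_{\le8}U)\big)-\sum\big(T_{\pm\pm}(F,V_\pm)+T_{\pm\pm}(V_\pm,F)\big). \tag{3.12}$$
Rotations act on these multipliers by the Leibniz rule, up to multipliers of the same kind.

A term $T(\Omega^iF,\Omega^jV)$ with $i+j\le2$ is $O(\mathcal N^3)$ in $L^1L^2$. To see this, use $L^2L^2\times L^2L^\infty$ if $j\le1$ and $L^1L^\infty\times L^\infty L^2$ if $j=2$.

Each dyadic piece of the middle term in (3.12) has a factor of frequency $\nu\ge16$. Lemma 3.1 bounds this term for outputs $\lambda\ge2$. For $\lambda=1$, the two input frequencies are comparable and Lemma 3.2 applies.

Thus $\Omega^{\le2}P_\lambda$ of the right side of (3.12) is $O(\lambda\mathcal N^2)$ in $N_\lambda$.

By (3.5), $\Omega^{\le2}B$ is $O(\mathcal N^2)$ in $L^2H^m\cap L^\infty H^m$ for every $m$. This controls the $X_\lambda$ norms of $B$. It also controls its $G$ norm, because $\||x|w\|_{L^\infty_rL^2_\omega}\lesssim\|w\|_{H^1}$.

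The components of $\nabla^{\le2}U$ are obtained from $V$ and $\bar V$ by smooth multipliers of order at most 2. Lemma 2.3 therefore bounds all the $G$ norms in $\mathcal N$ and the $X_\lambda$ norms with $\lambda\le8$. This proves (3.1).

### 3.5. Conclusion

The quantity $\mathcal N$ is continuous in $T$ and is $O(\varepsilon)$ at $T=0$. By (3.1) and local theory [6], the solution is global and $\mathcal N\lesssim\varepsilon$.

For general data, approximate by radial cutoff and mollification. A subsequence of the solutions converges in $C^2_{loc}$, and the limit satisfies $\mathcal N\lesssim\varepsilon$ by Fatou's lemma. In particular,
$$\sum\lambda^{2s}\|U_\lambda\|^2_{L^\infty L^2}\lesssim\varepsilon^2, \tag{3.13}$$
which gives continuity in $H^{s+1}\times H^s$. Uniqueness follows from local theory.

The bound for (3.12) shows that each $e^{-it\Lambda}(V-B)_\lambda$ converges in $L^2$ as $t\to\infty$. Also $B(t)\to0$ in $L^2$, since $B\in L^2L^2$ and $\partial_tB\in L^\infty L^2$. By (3.13), $e^{-it\Lambda}V$ converges in $H^s$. ∎

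## 4. Proof of Theorem 1.2

From now on, the subscripts $t,1,\tau,z$ denote derivatives, $r=|x'|$ and $y=x_1-t$. Both counterexample equations have the form
$$E(u):=-u_{tt}+\partial_1^2n(u)+\partial_1(u_1^2)+\Delta'u-u=0, \tag{4.1}$$
with $n(u)=u$ or $n(u)=\sin u$.

Let $\bar u$ be a smooth solution with $c^2:=n'(\bar u)+2\bar u_1\in[\frac12,2]$, and let $u$ be any $C^2$ solution. Then $v=u-\bar u$ satisfies $|v_{tt}-c^2v_{11}-\Delta'v|\lesssim|\partial^{\le1}v|$ locally. By finite speed of propagation, the support of $v$ travels along causal curves $\dot x_1^2/c^2+|\dot x'|^2\le1$. Such curves obey
$$\dot x_1\le c-\tfrac13|\dot x'|^2. \tag{4.2}$$

**Lemma 4.1.** *Let $\Phi\ge0$ be $C^2$, nondecreasing and convex in $x_1$, with $\Phi=\Phi_t=0$ at $t=T$. Let $\mathcal D\subset[0,T]\times\mathbb R^3$ be compact, and suppose that $\operatorname{supp}v\cap\operatorname{supp}\Phi$ is contained in $\mathcal D$ near $\mathcal D$. Suppose that lines parallel to the $x_1$-axis meet $\mathcal D$ in intervals of length at most $d(t)\le1$, with $v=0$ at the right endpoints. Then*
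$$\int_{\mathcal D\cap\{t=0\}}(\Phi_tv-\Phi v_t)\,dx\le\frac12\iint_{\mathcal D}\frac{d^2|P\Phi|^2}{\Phi_1}, \tag{4.3}$$
*where $P\Phi=-\Phi_{tt}+n'(\bar u)\Phi_{11}+2\partial_1(\bar u_1\Phi_1)+\Delta'\Phi-\Phi$.*

*Proof.* Test $E(u)-E(\bar u)=0$ against $\Phi$, cut off outside a neighbourhood of $\mathcal D$. The left side of (4.3) equals
$$\iint_{\mathcal D}\big(vP\Phi-\Phi_1v_1^2+\Phi_{11}\varrho\big),\qquad|\varrho|\le\tfrac12v^2 .$$
On each interval, $v(x_1)^2\le d\int_{x_1}^{\rm end}v_1^2$. Since $\Phi_1$ is nonnegative and nondecreasing,
$$\int\Phi_1v^2\le d^2\int\Phi_1v_1^2,\qquad\int\Phi_{11}v^2\le d\int\Phi_1v_1^2 .$$
The Cauchy–Schwarz inequality finishes the proof. ∎

### 4.1. Below the endpoint

For a profile $\omega$, call $(f,-f_1)$ with $f=\lambda^{-3}\omega(\lambda y,x')$ the *$\lambda$-pulse* with that profile.

Fix a nonzero smooth $\omega_*\ge0$ supported in $[-\frac12,0]\times\{r\le\frac12\}$. Let $u[0]$ be the $\mu$-pulse with profile $-A\omega_*$. Its norm in $H^{s+1}\times H^s$ is $O(A\mu^{s-5/2})$ for $s\ge0$.

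Suppose that a global $C^2$ solution exists. It vanishes for $y\ge0$. Set $\tau=t/\mu$ and $z=\mu y$, and apply Lemma 4.1 with $\bar u=0$, $T=\mu$ and
$$\Phi=(1-\tau)^4(1+z-r^2)_+^4,\qquad\mathcal D=\{r^2-1\le z\le0\},\qquad d=1/\mu .$$
Here $P=2\partial_\tau\partial_z-\mu^{-2}\partial_\tau^2+\Delta'-1$, so the right side of (4.3) is at most $C\mu^{-3}$. The left side equals $\int(\Phi_t-\Phi_1)u\,dx\gtrsim A\mu^{-3}$.

This is impossible for a large absolute constant $A$, which we now fix. Part (a) follows as $\mu\to\infty$. The argument used the data only in $y\ge-2/\mu$.

### 4.2. The endpoint

By a *ray* we mean a trajectory of the Hamiltonian $H=(c^2\xi_1^2+|\xi'|^2)^{1/2}$. A *central ray ending at time $t$* has $y=0$, $r\le1$ and $\xi=e_1$ at that time.

**Step 1: a wave that compresses rays.** Fix a nonzero $\omega_0\ge0$ in $C_c^\infty((-2,-1))$, and $\chi\in C_c^\infty(\mathbb R^2)$ equal to 1 for $r\le12$. For small $\epsilon$ and large $\lambda$, solve (4.1) backward from the $\lambda$-pulse with profile $\epsilon\omega_0\chi$ at time $\lambda$. Call the solution $w^\lambda$.

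Commute the equation with $D=(\lambda^{-1}\partial_1,\nabla',\lambda^{-1}\Omega)$. The energy of $D^{\le20}w^\lambda$ changes at a relative rate $O(\lambda\|D^{\le11}\partial w^\lambda\|_{L^\infty})$. Since $\|f\|_{L^\infty}\lesssim\lambda^{1/2}\|D^{\le2}f\|_{L^2}$, a continuity argument gives, on $[0,\lambda]$,
$$\lambda^{5/2}\|D^{\le20}\partial^{\le1}w^\lambda\|_{L^2}+\lambda^2\|D^{\le18}\partial^{\le1}w^\lambda\|_{L^\infty}\lesssim\epsilon. \tag{4.4}$$
If $\epsilon w^{\rm lin}$ is the free solution with the same data, then $w^\lambda-\epsilon w^{\rm lin}$ obeys (4.4) with $\epsilon^2$ and one derivative fewer.

Compare $w^\lambda$ with its translates in $x'$ by at most 1. Their data differ only where $r\ge11$ and $y\ge-2/\lambda$. By (4.2), a causal curve followed backward from that set reaches $r\le2$ only with $y>1/\lambda$. So $w^\lambda$ is independent of $x'$ on $\{r\le2,\ y\le1/\lambda\}$.

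A central ray ending at time $\lambda$ therefore keeps $x'$ constant, $\xi'=0$ and $|y|\lesssim\epsilon/\lambda$. Along it, $\dot\xi_1=-\xi_1w^\lambda_{11}/c$. For fixed $t_0$,
$$\log\xi_1(t_0)=\epsilon\int_{t_0}^\lambda w^{\rm lin}_{11}\big|_{y=0}\,dt+O(\epsilon^2).$$
The one-dimensional Riemann function is $j(t^2-x_1^2)$, where $j(\rho)=J_0(\sqrt\rho)$. It gives
$$\lambda w^{\rm lin}_{11}\big|_{t=\lambda\tau,\ y=0}\longrightarrow8(1-\tau)^3\int j'''\big(2(1-\tau)|z|\big)\omega_0(z)\,dz\qquad(0\le\tau<1)$$
as $\lambda\to\infty$. The power series shows that $j'''<0$ on $[0,4]$. Thus, for an absolute $c_0>0$, all small $\epsilon$ and all large $\lambda$,
$$\xi_1(t_0)\le e^{-2c_0\epsilon}. \tag{4.5}$$

**Step 2: crossing a fixed background.** Let $\bar u$ be a fixed, compactly supported, piecewise smooth solution on $[0,t_0]$ with $|\bar u_1|\le\frac18$. We allow $\bar u[t]$ to jump at $m$ times, with $\bar u_1$ jumping by $O(\epsilon)$. Put
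$$\|d\|_\lambda=\lambda^{5/2}\|(\lambda^{-1}\Gamma)^{\le20}\partial^{\le1}d\|_{L^2}.$$
This norm controls $\|d[t]\|_{\mathcal H^{5/2}}$.

Add to $\bar u[t_0]$ smooth compactly supported data $d[t_0]$ with $\|d(t_0)\|_\lambda\le M$, and solve backward with the same jumps. We claim that the solution $\bar u+d$ exists on $[0,t_0]$ for large $\lambda$, and that
$$\|\Gamma^{\le1}\partial d\|_{L^1L^\infty}\to0,\qquad\limsup_{\lambda\to\infty}\sup_t\|d\|_\lambda\le CM\exp\big(Cm\epsilon+C\|\Gamma^{\le1}\partial\bar u\|_{L^1L^\infty}\big), \tag{4.6}$$
where $C$ is absolute.

The equation is
$$d_{tt}-\partial_1(c^2d_1)-\Delta'd+d=\partial_1(d_1^2).$$
Assume $\|d\|_\lambda=O(1)$ as a bootstrap hypothesis. Sobolev embedding gives $(\lambda^{-1}\Gamma)^{\le18}\partial d=O(\lambda^{-1})$ in $L^\infty$. So $(\lambda^{-1}\Gamma)^{\le19}\partial_1(d_1^2)=O(\lambda^{-5/2})$ in $L^2$.

For wave equations with smooth coefficients on a bounded time interval, $\|\partial d\|_{L^4L^4}$ is bounded by the $H^{3/2}\times H^{1/2}$ norm of the data and the $L^1H^{1/2}$ norm of the source [14]. Together with Sobolev embedding from $L^4$, this gives
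$$\|(\lambda^{-1}\Gamma)^{\le15}\partial d\|_{L^4L^\infty}=O(\lambda^{-5/4}).$$
Hence the nonlinearity contributes $o(1)$ to the energy estimate for $\|d\|_\lambda$.

In the commutators with the background, every term except those bounded by $\|\Gamma^{\le1}\partial\bar u\|_{L^\infty}\|d\|_\lambda$ has a spare factor $\lambda^{-1}$. Each jump changes the energy by a factor $1+O(\epsilon)$. Gronwall's inequality closes the bootstrap and proves (4.6).

**Step 3: superposition.** Choose $\lambda_1\ll\lambda_2\ll\dots\ll\lambda_n$ successively. Let $u^{(1)}=w^{\lambda_1}$. Define $u^{(k)}=w^{\lambda_k}$ on $(\lambda_{k-1},\lambda_k]$. On $[0,\lambda_{k-1}]$, let $u^{(k)}=u^{(k-1)}+d^{(k)}$ be given by Step 2, with $d^{(k)}[\lambda_{k-1}]=w^{\lambda_k}[\lambda_{k-1}]$.

The jump at time $\lambda_k$ is the pulse of Step 1 and is supported in $y\le-1/\lambda_k$. By (4.4) and (4.6), $\|\Gamma^{\le1}\partial u^{(k)}\|_{L^1L^\infty}\le Ck\epsilon$.

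As $\lambda_k\to\infty$, $d^{(k)}[0]$ tends weakly to zero in the Hilbert space $\mathcal H^{5/2}$. We can therefore arrange that
$$\|u^{(n)}[0]\|^2_{\mathcal H^{5/2}}\le Cn\epsilon^2e^{Cn\epsilon}. \tag{4.7}$$

A central ray of $u^{(k)}$ ending at $\lambda_k$ passes time $\lambda_{k-1}$ with $y=O(1/\lambda_k)$, with $\xi'=0$, and with (4.5). At earlier times, after rescaling $\xi$, it converges to a central ray of $u^{(k-1)}$ as $\lambda_k\to\infty$. This follows from the first part of (4.6).

By induction, the central rays of $u^{(n)}$ ending at $\lambda_n$ avoid the supports of the jumps, and satisfy
$$|x(0)|\le2,\qquad|\xi(0)|\le e^{-c_0n\epsilon}. \tag{4.8}$$

**Step 4: the singular pulse.** Apply Step 2 to $u^{(n)}$, taking for $d[\lambda_n]$ the $\mu$-pulse of Section 4.1, and let $\mu\to\infty$. The nonlinear source is $o(\mu^{-5/2})$ in $L^1L^2$, so $d$ evolves linearly in the limit.

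Let $\nu_t$ be the semiclassical measure, at scale $1/\mu$, of the energy of $\mu^{5/2}d$. At $t=\lambda_n$ it is carried by the central rays, up to real scalings of $\xi$, and $\int|\xi|^5d\nu_t\le C$.

Away from $\xi=0$, the wave action $H^{-1}\nu_t$ is transported along rays. This is Egorov's theorem [22] applied to the half-waves $H^{-1/2}(\partial_t\pm iH)d$. The support of $d$ is bounded independently of $\mu$, and $\|d\|_\mu$ controls large $|\xi|$. Hence (4.8) gives
$$\limsup_{\mu\to\infty}\|d[0]\|^2_{\mathcal H^{5/2}}\lesssim\int\langle x\rangle^4|\xi|^5d\nu_0\lesssim e^{-6c_0n\epsilon}.$$
First take $n\epsilon$ large, and then take $\epsilon$ small with $n\epsilon$ fixed. By (4.7), the data $(u^{(n)}+d)[0]$ are arbitrarily small in $\mathcal H^{5/2}$.

Suppose they launch a global $C^2$ solution $u$. Then $u$ differs from $u^{(n)}+d$ only in the causal future of the jumps. By (4.4) and (4.6), the scales can be chosen so that a causal curve gains at most $1/(2\lambda_k)$ in $y$ between times $\lambda_k$ and $\lambda_n$. So $u[\lambda_n]$ equals the $\mu$-pulse for $y>-1/(2\lambda_n)$. This contradicts Section 4.1. ∎

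## 5. Proof of Theorem 1.3

Now $n(u)=\sin u$. Let $N$ be a large integer, let $\epsilon\to0$, and put $\mu=\epsilon^{-2N}$. The letter $\eta$ denotes quantities of size $O(\epsilon^{N-C})$, where the exponent $C$ does not depend on $N$. At the end we fix $N$ so that all of them are at most $\epsilon^{100}$.

### 5.1. A guided wave

Let $b(x')=J_2(\rho r)^2$. Let $\gamma_1<\gamma_2<\cdots$ be the values of $\gamma$ for which $1-\Delta'-\gamma b$ has a radial $L^2$ kernel. Their reciprocals are the positive eigenvalues of the compact operator $J_2(r)(1-\rho^2\Delta')^{-1}J_2(r)$ on radial functions.

These eigenvalues are simple, by uniqueness for the radial ODE, and hence analytic in $\rho$. By the min–max principle, each tends to $\max J_2^2$ as $\rho\to0$. So no ratio $\gamma_j/\gamma_1$ is identically equal to a square $k^2\ge4$. We fix $\rho$ outside a countable set, so that
$$\gamma_j\ne k^2\gamma_1\qquad(j\ge1,\ k\ge2). \tag{5.1}$$
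Let $\psi>0$ be the ground state for $\gamma_1$, with $\psi(0)=1$. Define
$$E_0(\Psi)=2\Psi_{\tau z}-\gamma b\Psi_{zz}+\partial_z(\Psi_z^2)+\Delta'\Psi-\Psi .$$

**Lemma 5.1.** *There are $\gamma=\gamma_1+O(\epsilon^4)$ and a real function $\Psi(\tau,z,x')$, defined for $0\le\tau\le\epsilon^{-5/2}$, radial in $x'$ and supported in $|z|\lesssim\epsilon^{-3}$, with the following properties. With all derivatives, in $L^\infty_{\tau,z}L^2_{x'}$,*
$$\Psi=O(\epsilon^2),\qquad E_0(\Psi)=O(\epsilon^N).$$
*For $|z|\le2$, $\Psi$ is independent of $\tau$, and $q=\Psi_z$ satisfies*
$$q=-\epsilon^2\psi\sin z+O(\epsilon^4),\qquad q(0,0)=0 .$$
*The $O(\epsilon^2)$ constants are independent of $N$ for small $\epsilon$.*

*Proof.* Let $L=1-\Delta'+\gamma_1b\,\partial_z^2$ act on trigonometric polynomials in $z$ with radial $H^\infty$ coefficients. By (5.1), its kernel is spanned by $\psi e^{\pm iz}$, and it is invertible on the orthogonal complement.

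First construct a stationary formal solution in even powers of $\epsilon$:
$$\Psi^*=-\epsilon^2\psi\sin z+\sum_{k\ge4}\epsilon^k\Psi^{*(k)},\qquad\gamma=\gamma_1+\sum_{k\ge2}\epsilon^k\gamma^{(k)} .$$
The equation preserves oddness in $z$, so each $\Psi^{*(k)}$ can be taken to be a sine polynomial. At order $k$ there is one solvability condition. It determines $\gamma^{(k-2)}$, because $\int b\psi^2>0$. The quadratic term at order 4 contains only $\sin2z$, so $\gamma^{(2)}=0$.

With this $\gamma$, seek $\Psi=\sum_{k\ge2}\epsilon^k\Psi^{(k)}(\sigma,\zeta,z,x')$, where $(\sigma,\zeta)=\epsilon^3(\tau,z)$. At order $k$, inverting $L$ determines $\Psi^{(k)}$ up to a term $A_k(\sigma,\zeta)\psi e^{iz}+\text{c.c.}$ The solvability condition at order $k+3$ is
$$(\partial_\sigma-c_g\partial_\zeta)A_k=\text{terms determined by }A_2,\dots,A_{k-1},\qquad c_g=\gamma_1\frac{\int b\psi^2}{\int\psi^2}.$$
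Indeed, $A_k$ and $A_{k+1}$ enter the quadratic terms of that order only through products with $\Psi^{(3)}$ or $\Psi^{(2)}$. These two functions contain only first harmonics, so the products contain only the harmonics $0,\pm2$.

Take $A_k(0,\zeta)=\chi(\zeta)A_k^*$, where $A_k^*$ is the corresponding coefficient of $\Psi^*$ and $\chi$ is a cutoff equal to 1 on $[-2,2]$. By induction, every $\Psi^{(k)}$ has compact support in $\zeta$ and equals $\Psi^{*(k)}$ for $|\zeta|\le1$ and small $\sigma$.

Truncate both series at order $N$. Finally, translate $z$ to the zero of $\Psi_z(\cdot,0)$ at $-\pi/2+O(\epsilon^2)$. ∎

Put $W=-q_z(0,0)\sim\epsilon^2$ and $Q=q-\frac12\gamma b$. Differentiating $E_0(\Psi)=O(\epsilon^N)$ in $z$ at the origin gives $2W^2+\Delta'q(0,0)=O(\epsilon^N)$. Since $b\sim r^4$ near the axis,
$$Q=-Wz-\tfrac12W^2r^2+O(\eta+z^2+|z|r^2+r^4),\qquad Q_z=-W+O(|z|+r^2). \tag{5.2}$$
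Also $q(0,x')\le-\frac14W^2r^2+C\epsilon^4r^4$ near the axis, and $q_z\le0$ there for $0\le z\le1$. Hence there are $r_0,c_2>0$ such that, for $0\le z\le1$,
$$Q\le C\epsilon^4\ \text{ for all }x',\qquad Q\le-c_2r^4\ \text{ for }r\le r_0. \tag{5.3}$$

### 5.2. The waveguide

Set
$$S=12W^{-1}\log(1/\epsilon),\qquad T=\mu S,\qquad\beta=\epsilon^{-4}/\mu,\qquad\kappa=(1+\rho^2)^{1/2}.$$
Choose $a\in C_c^\infty(\mathbb R)$ with $\int a=1$. Let $\alpha$ be the polar angle of $x'$, and define
$$\mathcal U(y,x')=\int a(k)e^{i\beta ky}J_2\big(r\sqrt{\rho^2+2\kappa\beta k}\,\big)e^{2i\alpha}\,dk,\qquad g^0=\frac{2\sqrt\gamma}\mu\operatorname{Re}\big(e^{-i\kappa t}\mathcal U(y,x')\big).$$
Each plane wave in $g^0$ has $\xi_1=\beta k$ and time frequency $\kappa+\beta k=\langle\xi\rangle$. So $\Box g^0+g^0=0$.

Plancherel's theorem gives $\|\mathcal U(y,\cdot)\|_{L^2}\lesssim\beta^{-1/2}$. The bound $|J_m(x)|+|J_m'(x)|\lesssim\langle x\rangle^{-1/2}$ gives $|\mathcal U(0,\cdot)|^2=b+O(\beta^{1/2})$, uniformly and with all derivatives.

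Let $g$ be the free solution with data $\chi(x_1/T)g^0[0]$, where now $\chi=1$ on $[-4,4]$. Then $g=g^0$ for $|x_1|\le3T$ and $0\le t\le T$. The $L^1$ and $L^2$ norms of its Fourier transform give, for $k\le2$ and every $m$,
$$\|\partial_1^k\partial^{\le m}g\|_{L^\infty}\lesssim\frac{\beta^k}\mu,\qquad\|\partial_1^k\partial^{\le m}g\|_{L^2}\lesssim\frac{\beta^k}\mu\Big(\frac T\beta\Big)^{1/2}\sim\beta^k\epsilon\sqrt{\log(1/\epsilon)}. \tag{5.4}$$
In particular, $\|E(g)\|_{H^6}\lesssim\mu^{-4}\epsilon^{-12}$.

On $y=0$, the function $2g_1-\frac12g^2$ is periodic in $t$, with mean $-\gamma\mu^{-2}|\mathcal U(0,x')|^2$. Let $2\phi(t,x')$ be the primitive of its mean-zero part, with $\phi(0,\cdot)=0$. Then $\phi=O(\mu^{-2}\epsilon^{-4})$ with all derivatives.

Use the coordinates $\tau=t/\mu$ and $z=\mu(y-\phi)$. In them, $\partial_1=\mu\partial_z$ and
$$-\Box=2\partial_\tau\partial_z-2\mu^2\phi_t\partial_z^2+\Delta'+\mathcal R, \tag{5.5}$$
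where $\mathcal R$ is a second-order operator in $(\tau,z,x')$ with $O(\eta)$ coefficients. For $|z|\lesssim\epsilon^{-3}$, the choice of $\phi$ gives
$$\mu^2(\cos g-1+2g_1-2\phi_t)=-\gamma b+O(\eta). \tag{5.6}$$
These error bounds persist under differentiation in $(z,x')$.

### 5.3. An exact background solution

Let $u^a=g+\mu^{-3}\Psi$ and $D=(\mu^{-1}\partial_1,\epsilon^6\nabla')$. By (5.4)–(5.6),
$$E(u^a)-E(g)=\mu^{-3}\big(E_0(\Psi)+O(\eta)\big),$$
and this is supported in $|z|\lesssim\epsilon^{-3}$. Therefore $\|D^{\le6}E(u^a)\|_{L^2}\le\mu^{-7/2}\eta$.

Let $\bar u=u^a+e$ solve (4.1) with $e[0]=0$. Then
$$e_{tt}-c^2e_{11}-\Delta'e+e=E(u^a)+(2e_1+\cos\bar u-\cos u^a)u^a_{11}-\big(\bar u_1^2\sin\bar u-(u^a_1)^2\sin u^a\big).$$
Put $\mathcal E=\|D^{\le6}\partial^{\le1}e\|_{L^2}$. Sobolev embedding gives
$$\|D^{\le4}\partial^{\le1}e\|_{L^\infty}\lesssim\mu^{1/2}\epsilon^{-6}\mathcal E .$$
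Assume as a bootstrap hypothesis that the right side is at most $\epsilon^2\mu^{-2}$.

By (5.4), the quantities $\partial_t(c^2)$, $\partial_1(c^2)$ and $D^{\le6}u^a_{11}$ are $O(\epsilon^2/\mu)$. For $1\le k\le6$, the part of $\mu D^k(c^2)$ coming from $u^a$ is also $O(\epsilon^2/\mu)$. This is the purpose of the factor $\epsilon^6$ in $D$. In commutator terms quadratic in $e$, one factor carries at most four $D$ derivatives. The energy inequality is thus
$$\mathcal E(t)\le C\int_0^t\big(\epsilon^2\mu^{-1}\mathcal E+\mu^{-7/2}\eta\big)\,dt',$$
with $C$ independent of $N$.

Since $\epsilon^2T/\mu\lesssim\log(1/\epsilon)$, Gronwall's inequality gives $\mathcal E\le\mu^{-5/2}\eta$. This closes the bootstrap, so $\bar u$ is smooth on $[0,T]$. For $|z|\le1$, we obtain
$$\mu^2(c^2-1-2\phi_t)=2Q+O(\eta), \tag{5.7}$$
$$P=2\partial_\tau\partial_z+2Q\partial_z^2+2Q_z\partial_z+\Delta'-1+\mathcal R, \tag{5.8}$$
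where $\mathcal R$ is as in (5.5).

### 5.4. Blow-up of a small perturbation

Put $\ell_0=\epsilon^{12}$. Add to $\bar u[0]$ the data $(f,-f_1)$, where
$$f=-\mu^{-3}\ell_0^3\,\omega_*\big(\mu x_1/\ell_0,\ (W/\ell_0)^{1/2}x'\big).$$
Suppose that a $C^2$ solution $u$ with these data exists on $[0,T]$, and let $v=u-\bar u$.

We first locate the support of $v$. By (4.2), (5.7) and $c-1\le\frac12(c^2-1)$, causal curves in $0\le z\le1$ satisfy
$$\frac{dz}{d\tau}\le Q+\eta-\frac14\Big|\frac{dx'}{d\tau}\Big|^2 .$$
By (5.3), curves starting in $z\le0$ stay in $z\le C\epsilon^4S\le\epsilon$.

Fix $c_1>0$ with $9c_1^2\le c_2$. Whenever $z\ge c_1r^3$ on such a curve, we have $r\le r_0$, and so
$$\frac d{d\tau}(z-c_1r^3)\le-c_2r^4+\eta+9c_1^2r^4\le\eta .$$
Hence $v=0$ for $z\ge c_1r^3+\eta S$.

Let $\varphi=(1+\sqrt5)/2$ and define
$$\ell=\ell_0e^{-W\tau}\ge\epsilon^{24},\qquad B=e^{\varphi W\tau},\qquad\Theta=1+\frac{z-\frac12\varphi Wr^2}\ell,\qquad\Phi=\theta(\tau)^4B\,\Theta_+^4 .$$
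The cutoff $\theta\geq0$ equals 1 for $\tau\le S-1/W$, vanishes at $S$, and satisfies $|\theta^{(k)}|\lesssim W^k$. Take
$$\mathcal D=\{0\le\tau\le S,\ \ r\le W^2,\ \ \Theta\ge0,\ \ z\le c_1r^3+\eta S\}.$$
On $\mathcal D$ we have $|z|\lesssim\ell$ and $r^2\lesssim\ell/W\ll W^4$. So Lemma 4.1 applies with $d=C\ell/\mu$.

Insert the main terms of (5.2) into (5.8), and apply its differential part, without $\mathcal R$, to $BK(\Theta)$. The coefficients of $K''$ and $K'$ are
$$\frac{BW^2r^2}{\ell^2}(\varphi^2-\varphi-1)=0,\qquad\frac{BW}\ell\big(2(\varphi+1)-2-2\varphi\big)=0 .$$
The remaining terms give, on $\mathcal D$,
$$|P\Phi|\lesssim\frac B\ell\,\theta^2\Theta^2\big(|\theta'|+\ell W^{-2}+\eta\big).$$
Each time slice of $\mathcal D$ has volume $O(\ell^2/W)$ in $(z,x')$. So $\mu^3$ times the right side of (4.3) is at most
$$C\int_0^S\big(|\theta'|+\ell W^{-2}+\eta\big)^2\frac{B\ell^3}W\,d\tau\lesssim\ell_0^3e^{-(3-\varphi)WS}+\ell_0^5W^{-6}+\eta\lesssim\epsilon^{48}.$$

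On the support of $f$, we have $\Theta\sim1$ and $\Phi_t-\Phi_1\le-\mu\Phi_z$. So $\mu^3$ times the left side of (4.3) is at least a constant multiple of $\ell_0^4/W\sim\epsilon^{46}$. This is a contradiction for small $\epsilon$.

It remains to measure the data. By (5.4) and Lemma 5.1, their norm in $H^{s+1}\times H^s$ is at most a constant times
$$\epsilon\sqrt{\log(1/\epsilon)}+\mu^{s-5/2}\epsilon^{1/2}+(\mu/\ell_0)^{s-5/2}(\ell_0/W)^{1/2}.$$
This tends to zero for $s=s_*:=\frac52+\frac1{8N}$. A cutoff far from $\mathcal D$ makes the data compactly supported, and by finite speed of propagation it does not affect the argument. ∎

## Appendix A. Auxiliary results

**Lemma A.1.** $\ \|[P_\lambda,h]\nabla w\|_Y\lesssim\|\nabla h\|_Z\sum_\nu\min(1,\nu/\lambda)\|w_\nu\|_{X_\nu}$ *for $\lambda\ge2$.*

*Proof.* If $K_\lambda$ is the kernel of $P_\lambda$, then
$$[P_\lambda,h]\nabla w_\nu(x)=\int K_\lambda(y)\big(h(x-y)-h(x)\big)\nabla w_\nu(x-y)\,dy .$$
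Write the difference as $-\int_0^1y\cdot\nabla h(x-\sigma y)\,d\sigma$. Then (2.1) and the translation bounds give $\lambda^{-1}\|\nabla h\|_Z\|\nabla w_\nu\|_X$, which suffices for $\nu\le\lambda$. For $\nu>\lambda$, first integrate by parts in $y$. This gives $\|\nabla h\|_Z\|w_\nu\|_X$. ∎

**Lemma A.2.** $\ \|aw\|_{Y^\vartheta}\lesssim\|a\|_{L^\infty H^{3/2+\delta}}\|w\|_{Y^\vartheta}$ *for $0<\vartheta<1$.*

*Proof.* If $\nu\ge\lambda/8$, then $\|P_\lambda(aw_\nu)\|_Y\lesssim\|a\|_{L^\infty}\|w_\nu\|_Y$. If $\nu<\lambda/8$, only frequencies of $a$ comparable to $\lambda$ contribute. Place these in $L^\infty L^2$, and apply Bernstein's inequality to $w_\nu$ on each annulus. This gives $(\nu/\lambda)^{3/2}\|a\|_{L^\infty H^{3/2}}\|w_\nu\|_Y$. Schur's test completes the proof. ∎
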